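\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,esint,enumerate}
\usepackage{hyperref}

\newcommand{\ren}{\mathbb{R}^n}
\newcommand{\haus}{\mathscr{H}}
\newcommand{\Nsp}{\mathscr{N}^{s(\cdot),p}(\Omega)}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ul}[1]{\underline{#1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A Short Proof of Foss's Trace Theorems on General Sets in $\ren$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Foss showed that an integrable function whose mean oscillations decay fast
enough near a rough boundary has a trace there, that the trace lies in a
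Sobolev--Slobodeckij space, and that it has the Lebesgue point property. The
boundary may have cusps and non-integer dimension. We derive all three
statements from one elementary pointwise inequality. The argument also reaches
the endpoint order of smoothness, and it shows that the Lebesgue point property
needs no Ahlfors-regularity.\\[5pt]
{\it AMS2020}: 35A23, 46E35
\end{abstract}

\section{Introduction}
\subsection{Overview}

By Gagliardo's theorem~\cite{Gag}, a function in $W^{1,p}$, $p>1$, on a bounded
Lipschitz domain has boundary values in $W^{1-1/p,p}$. Nonlocal models call for
boundary values of functions that have no derivatives at all. Tian and
Du~\cite{TD}, and then Du, Mengesha, and Tian~\cite{DMT}, obtained them on
Lipschitz domains from an energy whose range of interaction shrinks to zero at
the boundary.

Foss~\cite{Foss} treated a weaker energy on much more general sets. Let
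$\Omega\subsetneq\ren$ be open, let $1\le p<\infty$, and let
$s:\Omega\to[0,\infty)$ be bounded and Borel. Write
$d(x):=\dist(x,\partial\Omega)$, and let $B_r(x)$ denote an open ball. For
$u\in L^1(\Omega)$ and Borel $E\subseteq\ren$, put
\[
  \omega(x):=\fint_{B_{d(x)/2}(x)}|u(y)-u(x)|\dd y,
  \qquad
  \nu(E):=\int_{\Omega\cap E}\frac{\omega(x)^p}{d(x)^{ps(x)}}\dd x .
\]
The space $\Nsp$ consists of those $u$ for which the norm
$\|u\|_{L^1(\Omega)}+\nu(\Omega)^{1/p}$ is finite. The main results
of~\cite{Foss}, Theorems~1.1 and~1.2 there, construct a trace of $u$ on a set
$\Gamma\subseteq\partial\Omega$ and establish its smoothness and its Lebesgue
point property.

We know of no other proof in this generality. On Lipschitz domains, Scott and
Du~\cite{SD} treat related spaces more directly, by mollifying and applying
Gagliardo's theorem. Mal\'y's sharp trace theorems for Sobolev-type
spaces~\cite{Maly} cover John domains, which have no outward cusps.

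The proof below rests on a single inequality, Proposition~\ref{P:Main}. It
differs from the one in~\cite{Foss} in three ways.
\begin{itemize}
\item {\bf No chain of balls is constructed.} The local mean of $u$ is
continuous, so it maps a path onto an interval. Any cover of the path bounds the
length of that interval.
\item {\bf Smoothness follows from Tonelli's theorem.} Following~\cite{DFM},
Foss approximates the trace by averages over approach regions and estimates the
errors in $L^p(\Gamma)$ at each scale. We bound differences of the trace
pointwise by a potential and integrate.
\item {\bf The Lebesgue point property is proved without integrating over the
boundary.} In~\cite{Foss} it is deduced from the smoothness of the trace, a
differentiation theorem on $\Gamma$, and matched Besicovitch covers of $\Omega$
and $\Gamma$. We apply our inequality at a nearest boundary point and integrate
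a Riesz kernel over a ball.
\end{itemize}

Several ideas are borrowed. From~\cite{Foss} we keep the definition of the trace,
the plan of comparing means at one scale and then summing over scales, the use of
the classical density bound in Lemma~\ref{L:Density}, and the observation
behind~\eqref{E:Common}. Pointwise two-point inequalities were applied to traces
by Haj\l asz and Martio~\cite{HM}; see also~\cite{Maly}. Integrating a Riesz
potential is a standard route to Poincar\'e inequalities; see~\cite[Chapter~7]{GT}
and, for fractional energies, \cite{DLV}. Apart from basic measure theory, the
only result we use without proof is the $5r$-covering lemma.

\subsection{Definitions}

Fix a nonempty Borel set $\Gamma\subseteq\partial\Omega$, numbers $0\le t<n$ and
$0<\delta_\Gamma<1$, and a bounded Borel function $\theta:\Gamma\to[1,\infty)$.
Let $\sigma$ be the restriction of the Hausdorff measure $\haus^t$ to $\Gamma$,
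and let $L(\Gamma)$ be the space of Borel functions on $\Gamma$, modulo equality
$\sigma$-a.e. For $\beta>0$, the space $W^{\beta,p}(\Gamma)$ is defined by the
norm
\[
  \|v\|_{W^{\beta,p}(\Gamma)}^p:=\int_\Gamma|v|^p\dd\sigma
  +\iint_{\xi\ne\zeta}\frac{|v(\xi)-v(\zeta)|^p}{|\xi-\zeta|^{t+p\beta}}
   \dd\sigma(\zeta)\dd\sigma(\xi).
\]
For $\xi\in\Gamma$, $r>0$, and $0<\lambda<1$, set
$\Omega_r(\xi):=\Omega\cap B_r(\xi)$ and
\begin{gather*}
  Q_\lambda(\xi):=\{x\in\Omega:d(x)>(\lambda|x-\xi|)^{\theta(\xi)}\},
  \qquad Q_{\lambda,r}(\xi):=Q_\lambda(\xi)\cap B_r(\xi),\\
  K_{\lambda,r}(\xi):=\{x\in\Omega_r(\xi):d(x)>(\lambda r)^{\theta(\xi)}\}
  \subseteq Q_{\lambda,r}(\xi).
\end{gather*}
These sets are open, and they grow as $\lambda$ decreases. The exponent defined
piecewise in~\cite{Foss} can be written as
\[
  \alpha(s,\theta):=\min\{\,p(1-\theta)+(ps-n)\theta,\ (1-\theta)+(ps-n)\,\},
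\]
since the first entry minus the second is $(\theta-1)(ps-n-p+1)$. Finally, put
\[
  \ul s_\delta(\xi):=\inf_{\Omega_\delta(\xi)}s,\qquad
  \ul\alpha_\delta(\xi):=\alpha(\ul s_\delta(\xi),\theta(\xi)),\qquad
  \ul\alpha_0(\xi):=\lim_{\delta\to0^+}\ul\alpha_\delta(\xi).
\]
Here $\ul\alpha_\delta(\xi)$ is nonincreasing in $\delta$. Each $\ul s_\delta$ is
upper semicontinuous, so $\ul\alpha_0$ is Borel.

\subsection{Assumptions}

\begin{itemize}
\item[(H1)] {\bf Corkscrew Condition}: For some $0<\eta_0<1$, we have
$K_{\eta_0,r}(\xi)\ne\emptyset$ whenever $\xi\in\Gamma$ and
$0<r\le\delta_\Gamma$.
\item[(H2)] {\bf Connectedness Condition}: There are constants $C_\Gamma\ge1$,
$\rho_0>0$, and $\varepsilon_\lambda>0$ (one for each $0<\lambda<1$) such that,
for $\xi\in\Gamma$ and $0<r\le\rho_0$, any two points of $K_{\lambda,r}(\xi)$ are
joined by a path in $\Omega$ whose image $E$ satisfies
\[
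  \haus^1(E)\le C_\Gamma r\quad\text{and}\quad
  d\ge\varepsilon_\lambda r^{\theta(\xi)}\text{ on }E.
\]
\item[(H3$'$)] {\bf Pointwise Oscillation Constraint}: $\ul\alpha_0>-t$ holds
$\sigma$-a.e.
\item[(H3$''$)] {\bf Uniform Oscillation Constraint}:
$\ul\alpha_\Gamma:=\inf_\Gamma\ul\alpha_{\delta_\Gamma}>-t$.
\item[(H4$'$)] {\bf Upper Ahlfors-Regularity}: For some $A_\Gamma$, we have
$\sigma(B_r(\xi))\le A_\Gamma r^t$ whenever $\xi\in\Gamma$ and $r>0$.
\end{itemize}
These are the hypotheses of~\cite{Foss}, less some requirements that we do not
need: that $\dim\Gamma=t$, that the corkscrew points lie in an annulus and in a
fixed $Q_{\lambda_0}(\xi)$, and that the paths stay in $B_{\delta_\Gamma}(\xi)$.

\begin{remark}
In~\cite{Foss}, (H2) is called uniform, and the proofs use the same $\rho_0$ and
$\varepsilon_\lambda$ at every $\xi$, although the wording would let them vary.
Our proof of Theorem~\ref{T:Exists} treats one $\xi$ at a time and is valid under
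either reading. Theorem~\ref{T:Props} requires the uniform one. Indeed, take
$\Omega=(0,1)^2\cup(-1,0)^2$, $\Gamma=\partial\Omega\setminus\{0\}$,
$t=\theta=1$, and $p=s=2$. Segments give (H2) with $\rho_0=|\xi|$, and the other
assumptions hold with $\ul\alpha_\Gamma=2$. The indicator function of one square
has $\nu=0$, but its trace jumps at $0$ and is not in $W^{1/2,2}(\Gamma)$.
\end{remark}

\subsection{Main Results}

The trace is the boundary limit of the local mean
\[
  g(x):=\fint_{B_{d(x)/6}(x)}u(y)\dd y,
\]
which is continuous in $\Omega$ by dominated convergence.

\begin{theorem}\label{T:Exists}
Under (H1), (H2), and (H3$\,'$), there is a linear map $T:\Nsp\to L(\Gamma)$ with
the following properties. Each $u\in\Nsp$ admits a Borel set
$\Gamma'\subseteq\Gamma$ with $\sigma(\Gamma\setminus\Gamma')=0$ such that
\[
  \lim_{x\to\xi,\ x\in Q_\lambda(\xi)}g(x)=Tu(\xi)
  \quad\text{for all }\xi\in\Gamma'\text{ and }0<\lambda<1.
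\]
If $\xi\in\Gamma'$ and $0<\beta<(\ul\alpha_0(\xi)+t)/p$, then there are
$\delta_\beta(\xi)>0$ and finite constants $C_{\beta,\lambda}(\xi)$ such that
\begin{equation}\label{E:Holder}
  |Tu(\xi)-g(x)|\le C_{\beta,\lambda}(\xi)|x-\xi|^\beta
  \quad\text{for all }0<\lambda<1\text{ and }x\in Q_{\lambda,\delta_\beta}(\xi).
\end{equation}
\end{theorem}

\begin{theorem}\label{T:Props}
Suppose that (H1), (H2), and (H3$\,''$) hold, and let
$\beta_0:=(\ul\alpha_\Gamma+t)/p$.
\begin{enumerate}[(a)]
\item Under (H4$\,'$), the operator $T:\Nsp\to W^{\beta,p}(\Gamma)$ is bounded
for every $0<\beta\le\beta_0$.
\item If $\Gamma=\partial\Omega$ and $u\in\Nsp$, then
\[
  \lim_{\rho\to0^+}\fint_{\Omega_\rho(\xi)}|u(x)-Tu(\xi)|^p\dd x=0
\]
at every $\xi\in\Gamma'$ with $\ul\alpha_\Gamma>n(\theta(\xi)-1)-t$. In
particular, the limit vanishes $\sigma$-a.e.\ if this inequality holds throughout
$\Gamma$.
\end{enumerate}
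\end{theorem}

\begin{remark}
These statements contain Theorems~1.1 and~1.2 of~\cite{Foss}. There, (a) is
stated for $\beta<\beta_0$, and (b) also assumes upper and lower
Ahlfors-regularity. For $\theta\equiv1$, $t=n-1$, and constant $s$, the endpoint
is $\beta_0=s-1/p$, the order obtained on Lipschitz domains in~\cite{DMT,TD}.
\end{remark}

\subsection{Organization of Paper}

Section~\ref{S:Support} proves the pointwise inequality.
Theorem~\ref{T:Exists} is deduced from it in Section~\ref{S:Exists}, and
Theorem~\ref{T:Props} in Section~\ref{S:Props}.

\section{Supporting Results}\label{S:Support}

From now on, assume (H1) and (H2), and fix a finite Borel representative of
$u\in\Nsp$. Put
\begin{gather*}
  L:=2(1+C_\Gamma),\qquad r_0:=\min\{\rho_0,\delta_\Gamma/L\},\\
  \mu(E):=\int_E d(y)\dd\nu(y),\qquad
  M(\xi):=\sup_{h>0}h^{-t}\nu(B_h(\xi)).
\end{gather*}
Note that $Lr_0<1$. For $\xi\in\Gamma$ we have $d(y)\le|y-\xi|$, and therefore
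\begin{equation}\label{E:MuNu}
  h^{-t-1}\mu(B_{Lh}(\xi))\le Lh^{-t}\nu(B_{Lh}(\xi))\le L^{t+1}M(\xi).
\end{equation}
The constant implied by $\lesssim$ may depend on $n$, $p$, $t$, $\sup s$,
$\sup\theta$, the constants in the assumptions, $\lambda$, and the exponents in
use. It is otherwise independent of points and radii, and it never depends on $u$.

The $5r$-covering lemma~\cite[Theorem~1.2]{Hei} states that every family of balls
in $\ren$ with bounded radii has an at most countable disjoint subfamily
$\{B_i\}$ whose concentric dilates $5B_i$ cover the union of the whole family.

\begin{lemma}\label{L:Density}
The function $M$ is Borel and is finite $\haus^t$-a.e.
\end{lemma}
\begin{proof}
It is lower semicontinuous, and $M\le\nu(\Omega)$ if $t=0$. Let $t>0$ and $N>0$.
The set $\{M=\infty\}$ is covered by the balls $B_h(\xi)$ that satisfy
$Nh^t<\nu(B_h(\xi))$. By the covering lemma, it is covered by balls of radii
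$5h_i$ with $\sum_ih_i^t\le\nu(\Omega)/N$. Let $N\to\infty$.
\end{proof}

\begin{lemma}\label{L:Local}
If $z\in\Omega$ and $|x-z|\le d(z)/4$, then $|g(x)-u(z)|\le4^n\omega(z)$.
\end{lemma}
\begin{proof}
We have $\frac34d(z)\le d(x)\le\frac54d(z)$ and $\frac14+\frac5{24}<\frac12$. So
the ball defining $g(x)$ lies in the ball defining $\omega(z)$ and has at least a
quarter of its radius.
\end{proof}

\begin{lemma}\label{L:Scale}
Let $\xi\in\Gamma$, $0<\lambda<1$, $0<r\le r_0$, and $a\le\ul\alpha_{Lr}(\xi)$.
Then
\[
  |g(x)-g(x')|^p\lesssim r^{a-1}\mu(B_{Lr}(\xi))
  \quad\text{for all }x,x'\in K_{\lambda,r}(\xi).
\]
\end{lemma}
\begin{proof}
Let $E$ be the image of the path from $x$ to $x'$ given by (H2). If $y\in E$ and
$E\not\subseteq B_R(y)$, then by connectedness the $1$-Lipschitz function
$|\cdot-y|$ maps $E\cap B_R(y)$ onto $[0,R)$. Hence
\begin{equation}\label{E:Length}
  \haus^1(E\cap B_R(y))\ge R .
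\end{equation}
In particular $\diam E\le C_\Gamma r$, so $E\subseteq B_{Lr/2}(\xi)$.

The covering lemma gives disjoint balls $B_i=B_{d_i/30}(x_i)$, with $x_i\in E$
and $d_i=d(x_i)$, such that the $5B_i$ cover $E$. They satisfy
\begin{equation}\label{E:Cover}
  \varepsilon_\lambda r^{\theta(\xi)}\le d_i\le Lr/2,\qquad
  B_i\subseteq\Omega_{Lr}(\xi),\qquad \sum_id_i\lesssim r.
\end{equation}
The last bound is clear if there is only one ball. Otherwise no $B_i$ contains
$E$, and~\eqref{E:Length} gives $\sum_id_i\le30\haus^1(E)$.

Put $\kappa:=p\ul s_{Lr}(\xi)-n-p$. The definition of $\alpha$ gives
$a-p\le\min\{\theta(\xi)\kappa,\kappa\}$, so
\[
  d_i^\kappa\lesssim\max\{r^{\theta(\xi)\kappa},r^\kappa\}\le r^{a-p}.
\]
If $z\in B_i$ and $y\in5B_i$, then $|y-z|<d_i/5\le d(z)/4$. By
Lemma~\ref{L:Local}, $\diam g(5B_i)\le2\cdot4^n\omega(z)$ for every $z\in B_i$.
On $B_i$, the distance $d$ is less than $1$ and comparable to $d_i$, and
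$s\ge\ul s_{Lr}(\xi)$. Averaging over $z$, we get
\[
  (\diam g(5B_i))^p
  \lesssim d_i^{-n}\int_{B_i}d(z)^{ps(z)-1}\dd\mu(z)
  \lesssim d_i^{\kappa+p-1}\mu(B_i)
  \lesssim r^{a-p}d_i^{p-1}\mu(B_i).
\]
The set $g(E)$ is an interval that contains $g(x)$ and $g(x')$ and is covered by
the sets $g(5B_i)$. Thus, by H\"older's inequality,
\[
  |g(x)-g(x')|^p\le\Big(\sum_i\diam g(5B_i)\Big)^p
  \lesssim r^{a-p}\Big(\sum_id_i\Big)^{p-1}\sum_i\mu(B_i).
\]
Now use~\eqref{E:Cover} and the disjointness of the $B_i$.
\end{proof}

\begin{proposition}\label{P:Main}
Let $\xi\in\Gamma$, $0<\lambda\le\eta_0$, $0<r\le r_0$, and
$-\tau<a\le\ul\alpha_{Lr}(\xi)$. For all $x\in Q_{\lambda,r}(\xi)$ and
$w\in K_{\lambda,r}(\xi)$,
\[
  |g(x)-g(w)|^p\lesssim
  r^{a+\tau}\sup_{|x-\xi|<h\le r}h^{-\tau-1}\mu(B_{Lh}(\xi)).
\]
\end{proposition}
\begin{proof}
Call the supremum $S$. Put $h_j:=2^{-j}r$, and choose $k\ge0$ with
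$h_{k+1}\le|x-\xi|<h_k$. Set $w_0:=w$ and $w_{k+1}:=x$, and use (H1) to pick
$w_j\in K_{\lambda,h_j}(\xi)$ for $1\le j\le k$. For $0\le j\le k$, both $w_j$
and $w_{j+1}$ lie in $K_{\lambda/2,h_j}(\xi)$, and $a\le\ul\alpha_{Lh_j}(\xi)$.
Lemma~\ref{L:Scale} gives
$|g(w_{j+1})-g(w_j)|\lesssim(h_j^{a+\tau}S)^{1/p}$. Since $a+\tau>0$, summing the
geometric series finishes the proof.
\end{proof}

\section{Existence of a Trace}\label{S:Exists}

\begin{proof}[Proof of Theorem~\ref{T:Exists}]
By (H3$'$) and Lemma~\ref{L:Density}, the Borel set
\[
  \Gamma':=\{\xi\in\Gamma:\ul\alpha_0(\xi)>-t\text{ and }M(\xi)<\infty\}
\]
satisfies $\sigma(\Gamma\setminus\Gamma')=0$. Let $\xi\in\Gamma'$ and
$0<\beta<(\ul\alpha_0(\xi)+t)/p$. Then $a:=p\beta-t<\ul\alpha_0(\xi)$, so there
is $0<\delta_\beta\le r_0$ with $a\le\ul\alpha_{L\delta_\beta}(\xi)$. By (H1),
Proposition~\ref{P:Main} with $\tau=t$, and~\eqref{E:MuNu},
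\begin{equation}\label{E:Osc}
  \diam g(Q_{\lambda,r}(\xi))\lesssim M(\xi)^{1/p}r^\beta
  \quad\text{for }0<r\le\delta_\beta\text{ and }0<\lambda\le\eta_0 .
\end{equation}
These sets $Q_{\lambda,r}(\xi)$ are nonempty, so by Cauchy's criterion $g$ has a
limit at $\xi$ along $Q_\lambda(\xi)$. The regions are nested, so the limit does
not depend on $\lambda$. We call it $Tu(\xi)$. Letting $r\downarrow|x-\xi|$
in~\eqref{E:Osc} gives~\eqref{E:Holder}. For $\lambda>\eta_0$, both conclusions
follow from $Q_\lambda(\xi)\subseteq Q_{\eta_0}(\xi)$.

Set $Tu:=0$ on $\Gamma\setminus\Gamma'$. To see that $Tu$ is Borel, fix a dense
sequence in $\Omega$, and let $w_k(\xi)$ be its first term in the nonempty open
set $K_{\eta_0,\delta_\Gamma/k}(\xi)$. Each $w_k$ is Borel because $\theta$ is,
and $Tu=\lim_kg\circ w_k$ on $\Gamma'$. Since $w_k$ does not depend on $u$, this
formula also shows that $T:\Nsp\to L(\Gamma)$ is linear.
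\end{proof}

\section{Properties of the Trace}\label{S:Props}

Assume (H3$''$), which implies (H3$'$). Fix $\lambda:=\eta_0/2$ and
$a:=\ul\alpha_\Gamma$, so that $a+t=p\beta_0$. Proposition~\ref{P:Main} now
applies to every $\xi\in\Gamma$, $0<r\le r_0$, and $\tau>-a$. For
$\xi\in\Gamma'$, letting $x\to\xi$ in it gives
\begin{equation}\label{E:Trace}
  |Tu(\xi)-g(w)|^p\lesssim r^{a+\tau}\sup_{0<h\le r}h^{-\tau-1}\mu(B_{Lh}(\xi))
  \quad\text{for }w\in K_{\lambda,r}(\xi).
\end{equation}
Nearby points $\xi,\zeta\in\Gamma$ can use the same $w$:
\begin{equation}\label{E:Common}
  K_{\lambda,r}(\xi)\cap K_{\lambda,r}(\zeta)\ne\emptyset
  \quad\text{if }|\xi-\zeta|\le r/2\text{ and }0<r\le r_0 .
\end{equation}
Indeed, we may suppose that $\theta(\xi)\le\theta(\zeta)$. Any
$w\in K_{\eta_0,r/2}(\xi)$ then lies in $B_r(\xi)\cap B_r(\zeta)$ and satisfies
$d(w)>(\lambda r)^{\theta(\xi)}\ge(\lambda r)^{\theta(\zeta)}$.

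\begin{proof}[Proof of Theorem~\ref{T:Props}(a)]
By (H4$'$), $\sigma(B_R(y))\le A_\Gamma(2R)^t$ for every $y\in\ren$ and $R>0$. So
Tonelli's theorem applies to $\sigma$, and summing over dyadic annuli gives
\begin{equation}\label{E:Tail}
  \int_{\Gamma\setminus B_R(y)}\frac{\dd\sigma(\zeta)}{|\zeta-y|^{t+\gamma}}
  \lesssim R^{-\gamma}\quad\text{for each }\gamma>0 .
\end{equation}
Taking $\gamma=1$ and $R=d(y)$, we see that
\begin{equation}\label{E:P}
  P(\xi):=\int_\Omega\frac{\dd\mu(y)}{|y-\xi|^{t+1}}
  \quad\text{satisfies}\quad
  \int_\Gamma P\dd\sigma\lesssim\int_\Omega\frac{\dd\mu(y)}{d(y)}=\nu(\Omega).
\end{equation}
Fix $0<b<\min\{1,p\beta_0\}$. With $\tau=t-b$, inequality~\eqref{E:Trace} yields
\begin{equation}\label{E:Potential}
  |Tu(\xi)-g(w)|^p\lesssim
  r^{p\beta_0-b}\int_{B_{Lr}(\xi)}\frac{\dd\mu(y)}{|y-\xi|^{t+1-b}}
  \quad\text{for }w\in K_{\lambda,r}(\xi).
\end{equation}

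First take $r=r_0$. The right side is $\lesssim P(\xi)$. The ball defining $g(w)$
lies in $\Omega_{2r_0}(\xi)$ and has radius at least
$(\lambda r_0)^{\sup\theta}/6$. Hence, for $\xi\in\Gamma'$,
\[
  |Tu(\xi)|^p\lesssim
  P(\xi)+\|u\|_{L^1(\Omega)}^{p-1}\int_{\Omega_{2r_0}(\xi)}|u(y)|\dd y .
\]
Integrating in $\xi$ gives
$\|Tu\|_{L^p(\sigma)}^p\lesssim\nu(\Omega)+\|u\|_{L^1(\Omega)}^p$.

It remains to bound the double integral in the norm of $W^{\beta,p}(\Gamma)$. By
\eqref{E:Tail} with $\gamma=p\beta$, the pairs with $|\xi-\zeta|>r_0/2$
contribute $\lesssim\|Tu\|_{L^p(\sigma)}^p$. For the other pairs of distinct
points of $\Gamma'$, take $r=2|\xi-\zeta|$ and apply~\eqref{E:Potential} at $\xi$
and at $\zeta$, with a common $w$ from~\eqref{E:Common}. Since $\beta\le\beta_0$
and $r<1$,
\[
  \frac{|Tu(\xi)-Tu(\zeta)|^p}{|\xi-\zeta|^{t+p\beta}}
  \lesssim F(\xi,\zeta)+F(\zeta,\xi),
\]
where
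\[
  F(\xi,\zeta):=\int_{\{y\,:\,|y-\xi|<2L|\xi-\zeta|\}}
  \frac{\dd\mu(y)}{|\xi-\zeta|^{t+b}\,|y-\xi|^{t+1-b}} .
\]
Integrate in $\zeta$ first, using~\eqref{E:Tail} with center $\xi$, $\gamma=b$,
and $R=|y-\xi|/(2L)$. This gives
$\int_\Gamma F(\xi,\zeta)\dd\sigma(\zeta)\lesssim P(\xi)$. By~\eqref{E:P} and
symmetry, these pairs contribute $\lesssim\nu(\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Props}(b)]
Let $\xi\in\Gamma'$ and $r:=4\rho\le r_0$. Given $x\in\Omega_\rho(\xi)$, let
$\zeta\in\partial\Omega=\Gamma$ be a boundary point nearest to $x$. Then
$|x-\zeta|=d(x)<\rho<1$, so $x\in Q_{\lambda,r}(\zeta)$ and $|\xi-\zeta|<r/2$.
Take $w$ from~\eqref{E:Common}. Apply Proposition~\ref{P:Main} at $\zeta$
and~\eqref{E:Trace} at $\xi$, both with $\tau=t$. In view of~\eqref{E:MuNu},
\begin{align*}
  |g(x)-Tu(\xi)|^p
  &\lesssim r^{a+t}\Big(M(\xi)
     +\sup_{|x-\zeta|<h\le r}h^{-t}\nu(B_{Lh}(\zeta))\Big)\\
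  &\lesssim r^{a+t}\Big(M(\xi)
     +\int_{B_{2Lr}(\xi)}\frac{\dd\nu(y)}{|x-y|^t}\Big).
\end{align*}
The second line holds because each ball in the supremum lies in
$B_{2Lh}(x)\cap B_{2Lr}(\xi)$. This bound involves neither $\zeta$ nor $w$, and
we integrate it in $x$. Since $t<n$, we have
$\int_{B_\rho(\xi)}|x-y|^{-t}\dd x\lesssim\rho^{n-t}$ for every $y$. Also
$\nu(B_{2Lr}(\xi))\lesssim\rho^tM(\xi)$. Therefore
\[
  \int_{\Omega_\rho(\xi)}|g(x)-Tu(\xi)|^p\dd x\lesssim\rho^{n+a+t}M(\xi).
\]
On $\Omega_\rho(\xi)$ we have $d<\rho<1$ and, by the definition of $\alpha$,
$ps\ge n+a$. Lemma~\ref{L:Local} with $z=x$ thus gives
\[
  \int_{\Omega_\rho(\xi)}|u(x)-g(x)|^p\dd x
  \lesssim\int_{\Omega_\rho(\xi)}d(x)^{ps(x)}\dd\nu(x)
  \le\rho^{n+a+t}M(\xi).
\]
Finally, (H1) provides $z\in K_{\eta_0,\rho/2}(\xi)$. As
$B_{d(z)}(z)\subseteq\Omega_\rho(\xi)$, we have
$|\Omega_\rho(\xi)|\gtrsim\rho^{n\theta(\xi)}$. Altogether,
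\[
  \fint_{\Omega_\rho(\xi)}|u(x)-Tu(\xi)|^p\dd x
  \lesssim M(\xi)\,\rho^{\,\ul\alpha_\Gamma+t-n(\theta(\xi)-1)},
\]
and the exponent is positive by assumption.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DFM} G.~David, J.~Feneuil, S.~Mayboroda:
Elliptic theory for sets with higher co-dimensional boundaries.
arXiv:1702.05503.

\bibitem{DMT} Q.~Du, T.~Mengesha, X.~Tian:
Fractional Hardy-type and trace theorems for nonlocal function spaces with
heterogeneous localization. arXiv:2103.09387.

\bibitem{DLV} B.~Dyda, J.~Lehrb\"ack, A.~V.~V\"ah\"akangas:
Fractional Hardy--Sobolev type inequalities for half spaces and John domains.
arXiv:1709.03296.

\bibitem{Foss} M.~Foss:
Traces on general sets in $\ren$ for functions with no differentiability
requirements. SIAM J. Math. Anal. {\bf 53} (2021). Statements and numbering are
quoted from arXiv:2007.00863.

\bibitem{Gag} E.~Gagliardo:
Caratterizzazioni delle tracce sulla frontiera relative ad alcune classi di
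funzioni in $n$ variabili. Rend. Sem. Mat. Univ. Padova {\bf 27}, 284--305 (1957).

\bibitem{GT} D.~Gilbarg, N.~S.~Trudinger:
Elliptic Partial Differential Equations of Second Order, 2nd edn. Springer (1983).

\bibitem{HM} P.~Haj\l asz, O.~Martio:
Traces of Sobolev functions on fractal type sets and characterization of
extension domains. J. Funct. Anal. {\bf 143}, 221--246 (1997).

\bibitem{Hei} J.~Heinonen:
Lectures on Analysis on Metric Spaces. Springer (2001).

\bibitem{Maly} L.~Mal\'y:
Trace and extension theorems for Sobolev-type functions in metric spaces.
arXiv:1704.06344.

\bibitem{SD} J.~M.~Scott, Q.~Du:
Nonlocal problems with local boundary conditions I: function spaces and
variational principles. arXiv:2307.08855.

\bibitem{TD} X.~Tian, Q.~Du:
Trace theorems for some nonlocal function spaces with heterogeneous localization.
SIAM J. Math. Anal. {\bf 49}, 1621--1644 (2017).

\end{thebibliography}
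\end{document}
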